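\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{\mathsf P}
\def\E{\mathsf E}
\def\R{\mathbb R}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\ud{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfn}{\mathbf n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\title[A reputational war of attrition with Brownian news]{Uniqueness and multiplicity of equilibria in a reputational war of attrition with Brownian news on both sides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{91A27, 91A55, 91B26, 60G40}

\begin{document}

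\begin{abstract}
We study the reputational war of attrition of Abreu and Gul when the type of each player is gradually revealed by a public Brownian signal. For all parameters we construct two extremal Markovian equilibria, in which the pair of beliefs is reflected between monotone curves, and we show that these curves bound every Nash equilibrium. Uniqueness is governed by an explicit function $\Gamma$ of one variable. If the stake of Player 1 is a level that $\Gamma$ crosses downwards, then for suitable vanishing commitment probabilities either player can win at once. For all other stakes, with at most countably many exceptions, the equilibrium is unique for every prior. The first case occurs when news is fast and the second when it is slow. We also identify the winner as the commitment probabilities vanish.
\end{abstract}

\maketitle

\section{Introduction}

Consider two impatient players who have made incompatible demands, each waiting for the other to concede. Under complete information this war of attrition has many equilibria, and either player may win immediately (Hendricks, Weiss and Wilson \cite{HWW}). Suppose instead that each player is, with a small probability, committed never to concede. Abreu and Gul \cite{AG}, building on Kreps and Wilson \cite{KW}, showed that the equilibrium is then unique. Moreover, as the commitment probabilities vanish, the player who needs longer to build a reputation concedes at once. These two facts underlie the theory of reputational bargaining, surveyed by Fanning and Wolitzky \cite{FW}.

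In that model the only evidence about a player is that she has not conceded. Here we ask whether its conclusions survive when outside evidence about \emph{both} players arrives gradually, through public Brownian signals whose drifts depend on the types. The classical argument solves two deterministic equations backwards from the time at which both reputations reach one, and it no longer applies. Reputations now fall as well as rise, both players have an option value of waiting, and the equilibrium conditions form a system of two planar free boundary problems.

Stopping games with Brownian news have been solved when only one side is privately informed. Gul and Pesendorfer \cite{GP} and Daley and Green \cite{DG} obtained equilibria in which randomisation by the informed side reflects the belief at a barrier. De Angelis, Ekstr\"om and Glover \cite{DEG} developed this for zero-sum Dynkin games, and we use their adjusted likelihood ratio as our state variable. As in De Angelis, Hobson and Palczewski \cite{DHP}, we express a randomised stopping rule through a running maximum, with a possible atom at time zero. Private information on both sides appears in Gensbittel and Gr\"un \cite{GG}, for Markov chains, and in De Angelis and Ekstr\"om \cite{DE}, Kwon and Palczewski \cite{KP} and Cao and Palczewski \cite{CP}. In the last three papers the diffusion drives the payoffs but says nothing about the types.

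The closest result is due to Ekmekci and Zhang \cite{EZ}. They add Poisson ultimatum opportunities to the model of \cite{AG}, and find uniqueness when these are rare for at least one player and possible multiplicity when they are frequent for both. Their reputations move deterministically while the war of attrition lasts. For diffusive news about both types we know of no earlier description of the equilibria.

We obtain three results. First, for all parameters there are two extremal Markovian equilibria, and they bound all Nash equilibria, including history-dependent ones. Second, we give an explicit condition which is sufficient for multiplicity and, outside a countable set of stakes, also necessary. Third, we extend the Abreu--Gul criterion for the limiting winner. We do not know whether the countable exceptional set is empty.

The proofs rest on a monotonicity that is hidden in the space of strategies. In equilibrium a player does not concede until her option value of waiting is zero. That value can therefore be bounded knowing only the \emph{region} of beliefs in which her opponent concedes, and the resulting map between regions reverses inclusion. Extremal solutions then come from Tarski's theorem \cite{T}, much as in supermodular games \cite{MR}. We compare solutions by translating one until it touches the other, an idea used for coordination games by Frankel and Pauzner \cite{FP} and Burdzy, Frankel and Pauzner \cite{BFP}. Our game has no dominance regions, and two solutions can separate at infinity. The function $\Gamma$ detects when they do.

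\subsection{Structure of the paper}
Section \ref{sec:problem} sets up the game and defines $\Gamma$. Section \ref{sec:refl} introduces reflecting strategies and outlines the main theorem. In Section \ref{sec:constr} we construct candidate equilibria from a fixed point system, which we analyse for large odds in Section \ref{sec:large}. Section \ref{sec:eq} verifies the candidates and proves the main theorem. Section \ref{sec:ex} contains examples, and Appendix \ref{app} proves some estimates for a one-player problem.

\section{Problem formulation}\label{sec:problem}

Throughout, $\{i,j\}=\{1,2\}$. Player $i$ is either rational ($\theta_i=1$) or committed ($\theta_i=0$). The types are independent and privately known, and the prior odds of rationality are $x_i\in(0,\infty)$. Both players observe a process $W=(W^1,W^2)$ such that, given the types, the processes $W^i_t-\sigma_i\theta_it$ are independent standard Brownian motions. We assume $\sigma_1,\sigma_2>0$.

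Let $(\cF_t)$ be the right-continuous filtration of $W$. We write $\P^i$ for the law of $W$ when only Player $i$ is rational, and $\P$ for its law when both are. These laws are equivalent on each $\cF_t$, so almost sure statements about finite times need no reference to a measure. Indeed
\[
\frac{\ud\P}{\ud\P^i}\Big|_{\cF_t}=L^j_t:=\exp\big(\sigma_jW^j_t-\tfrac12\sigma_j^2t\big).
\]

\begin{definition}
A strategy of the rational Player $i$ is an adapted, right-continuous, non-increasing process $S^i$ with values in $[0,1]$ and $S^i_{0-}=1$. She draws $u$ uniformly from $(0,1)$, independently of everything else, and concedes at $\tau^i(u):=\inf\{t\ge0:S^i_t\le u\}$.
\end{definition}

A committed player never concedes. At the first concession the rational Player $i$ receives $1$ if she concedes, $1+g_i$ if her opponent does, and $1+g_i/2$ if both do. She discounts at rate $r_i>0$, and receives $0$ if nobody concedes. We call $g_i>0$ her \emph{stake} and set $\lambda_i:=r_i/g_i$. For demands $\alpha_1,\alpha_2$ on a unit surplus, $g_i=(\alpha_1+\alpha_2-1)/(1-\alpha_j)$. An \emph{equilibrium} is a pair $(S^1,S^2)$ of mutual best replies. No Markov property is assumed.

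Given $S^j$, define $X^j_t:=x_jL^j_tS^j_t$ and
\[
G^i_t:=\int_{[0,t]}e^{-r_is}x_jL^j_s\,(-\ud S^j_s)-\lambda_i\int_0^te^{-r_is}(1+X^j_s)\,\ud s,\qquad G^i_{0-}=0.
\]
Let $J_i(\tau)$ be the payoff of the rational Player $i$ from a stopping time $\tau\in[0,\infty]$. Conditioning on $\theta_j$, integrating $e^{-r_it}S^j_t$ by parts and changing measure gives
\begin{equation}\label{eq:J}
(1+x_j)\big(J_i(\tau)-1\big)=g_i\,\E^i\big[\tfrac12(G^i_\tau+G^i_{\tau-})\big].
\end{equation}
Under $\P^i$ the variable $\sup_te^{-r_it}L^j_t$ is Pareto with exponent $1+2r_i/\sigma_j^2$. Hence it is integrable, and so is $\sup_t|G^i_t|$. For stopping times $\rho\le\tau$, It\^o's formula yields
\begin{equation}\label{eq:parts}
\begin{aligned}
\E^i[G^i_\tau-G^i_\rho\mid\cF_\rho]=e^{-r_i\rho}X^j_\rho-\E^i\Big[&e^{-r_i\tau}X^j_\tau\\
&+\int_\rho^\tau e^{-r_it}\big(\lambda_i+(\lambda_i+r_i)X^j_t\big)\ud t\Bigm|\cF_\rho\Big].
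\end{aligned}
\end{equation}
Discounted terms are zero at infinite times.

Let $V^i$ be the Snell envelope of $G^i$ under $\P^i$, and let $U^i_t:=e^{r_it}(V^i_t-G^i_t)\ge0$ be the option value of waiting. We use two standard facts, valid for any c\`adl\`ag reward on $[0,\infty]$ with integrable supremum and only upward jumps \cite{EK,KQ}. After any stopping time, the first time at which the envelope equals the reward is optimal. Moreover, $\tau$ is optimal if and only if the envelope is a martingale up to $\tau$ and equals the reward at $\tau$.

We now define the function that appears in our criterion. For $q\in[-1,1]$ put
\[
a_1=\tfrac12(1-q),\quad a_2=\tfrac12(1+q),\quad \Sigma=a_1^2\sigma_1^2+a_2^2\sigma_2^2,\quad \nu_i=a_i\sigma_i^2-a_j\sigma_j^2 .
\]
Let $h_i$ solve
\begin{equation}\label{eq:h}
\Sigma h_i''-\nu_ih_i'=2r_i(1+h_i),\qquad h_i(0)=h_i'(0)=0.
\end{equation}
Thus $1+h_i(z)=(\gamma_+e^{\gamma_-z}-\gamma_-e^{\gamma_+z})/(\gamma_+-\gamma_-)$, where $\gamma_-<0<\gamma_+$ are the roots of $\Sigma\gamma^2-\nu_i\gamma=2r_i$. On $[0,\infty)$ both $h_i$ and $h_i'$ increase strictly from $0$ to $\infty$. Hence, with $H_i(z;q):=h_i(z)+a_jh_i'(z)$, there is a unique $w_i=w_i(q)>0$ such that $H_i(w_i;q)=g_i$. We set
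\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma(q)&:=H_1\big(w_2(q);q\big),\\
I&:=\{g:\ \Gamma(q')>g>\Gamma(q'')\text{ for some }-1\le q'<q''\le1\}.
\end{aligned}
\end{equation}
The function $\Gamma$ is continuous and does not depend on $g_1$, and $w_1(q)-w_2(q)$ has the sign of $g_1-\Gamma(q)$. The set $I$ is open. Finally let
\[
q^+:=\max\{q:\Gamma(q)\le g_1\},\qquad q^-:=\min\{q:\Gamma(q)\ge g_1\},
\]
with $\max\varnothing=-1$ and $\min\varnothing=1$.

\section{Reflecting equilibria}\label{sec:refl}

\subsection{The belief process}
By Bayes' rule, $X^i_t$ gives the odds that Player $i$ is rational if she has not conceded by time $t$. While both odds are positive we write $\xi_t:=(\log X^1_t,\log X^2_t)$, so that $\xi_{0-}=(\log x_1,\log x_2)$.

Distances in $\R^2$ are in the supremum norm, and $B(p,\delta)$ is the closed ball. We write $\bfe_1,\bfe_2$ for the unit vectors, $\bfn:=\bfe_1-\bfe_2$ and $m(z):=e^z\wedge1$. The \emph{free process} started at $p$ is $\Xi_t:=p+(\log L^1_t,\log L^2_t)$.

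\subsection{Concession regions and reflecting strategies}
A \emph{$j$-region} is a closed set $Z\subset\R^2$ such that $Z+b\subset Z$ whenever $b_i\le0\le b_j$. If $Z_1$ is a $1$-region and $Z_2$ is a $2$-region, neither being $\varnothing$ or $\R^2$, then
\[
Z_1=\{p_1-p_2\ge\psi_1(\ell)\},\qquad Z_2=\{p_1-p_2\le\psi_2(\ell)\},\qquad\ell:=p_1+p_2,
\]
for $1$-Lipschitz \emph{boundary functions} $\psi_1,\psi_2$.

For a $j$-region $Z$ let $d_Z(p):=\sup\{z\ge0:p-z\bfe_j\in Z\}$, with $\sup\varnothing=0$, and
\begin{equation}\label{eq:s}
s_t:=\exp\Big(-\sup_{u\le t}d_Z(\Xi_u)\Big),\qquad s_{0-}=1 .
\end{equation}
Since $d_Z$ is upper semicontinuous, $s$ is right-continuous. If $d_Z$ is finite, we call $\Xi^Z:=\Xi+\bfe_j\log s$ the process \emph{reflected at $Z$}. It never lies in $\Int Z$. It lies in $Z$ whenever $s$ attains a new minimum, and its jumps start and end in $Z$. It is strong Markov, because $s_{t+\cdot}/s_t$ is the process \eqref{eq:s} started from $\Xi^Z_t$.

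The reflected process spends zero time in $Z$. Indeed, for fixed $t>0$ there is a.s.\ some $u<t$ with $\Xi^i_u<\Xi^i_t$ and $\Xi^j_u>\Xi^j_t$. Then $\Xi^Z_t\in Z$ would give $d_Z(\Xi_u)>-\log s_t$, which is impossible.

For $c>0$ consider the $i$-region
\[
K_i:=\{p:\ e^{p_j}\le c\,m(p_i)^2\}.
\]
Let $Z_1\supset K_1$ and $Z_2\supset K_2$ be a $1$-region and a $2$-region that are disjoint, so that both $d_{Z_i}$ are finite. Their \emph{reflecting profile} $(S^1,S^2)$ is built in phases. In a $j$-phase $S^i$ is constant and $S^j$ decreases as in \eqref{eq:s}, so that $\xi$ is reflected at $Z_j$. The phase ends when $\xi$ reaches $Z_i$, which it does continuously. An $i$-phase then begins, possibly with a jump. We start with any $j$ for which $\xi_{0-}\notin Z_i$.

Let $T$ be the supremum of the end times of the phases. If $T<\infty$, then $X_{T-}$ exists and is a limit of points from both regions. As $Z_j\cap K_i=\varnothing$, we have $X^j_{T-}\ge c(X^i_{T-}\wedge1)^2$ for both $j$. The two coordinates cannot both be positive, since $Z_1\cap Z_2=\varnothing$. Hence $S^1_{T-}=S^2_{T-}=0$, and we set $S^1=S^2=0$ from $T$ on.

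\subsection{An informal statement of the main theorem}
We say that a sequence of priors has \emph{direction} $q\in(-1,1)$ if
\[
\log x_1+\log x_2\to\infty\qquad\text{and}\qquad\frac{\log x_1-\log x_2}{\log x_1+\log x_2}\to q .
\]
Commitment probabilities that vanish at comparable rates have direction $0$. Theorem \ref{thm:main} says the following.
\begin{itemize}
\item Two reflecting profiles are equilibria, and the concession regions of every equilibrium lie between theirs.
\item If $g_1\notin I$ then, apart from countably many values of $g_1$, the equilibrium is unique.
\item In every equilibrium, Player 1 concedes at once in the limit along directions $q>q^+$, and Player 2 does so along directions $q<q^-$.
\item If $g_1\in I$, then either player can win along an interval of directions.
\end{itemize}

\section{Construction of candidate equilibria}\label{sec:constr}

Suppose that Player $j$ reflects the belief at a $j$-region $Z$, and that Player $i$ is not expected to concede. By \eqref{eq:parts} and a change of measure, the value of Player $i$ per unit of her opponent's odds is
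\begin{equation}\label{eq:v}
\begin{aligned}
v_i(p;Z):={}&\sup_\tau\E\Big[1-e^{-r_i\tau}s_\tau-\int_0^\tau e^{-r_it}\big((\lambda_i+r_i)s_t+\lambda_ie^{-\Xi^j_t}\big)\ud t\Big]\\
={}&\sup_\tau\E\Big[\int_{[0,\tau]}e^{-r_it}(-\ud s_t)-\lambda_i\int_0^\tau e^{-r_it}\big(s_t+e^{-\Xi^j_t}\big)\ud t\Big].
\end{aligned}
\end{equation}
The first line shows that the reward is non-increasing in the path $s$. Note also that $\E[e^{-\Xi^j_t}]=e^{-p_j}$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:v}
There are $c_1,c_2\in(0,1]$, $C_0<\infty$ and a function $\omega$ with $\omega(0+)=0$ such that, for both $i$ and every $j$-region $Z$, the function $v=v_i(\cdot;Z)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $1-e^{-d_Z}\le v\le1$. The value is non-decreasing in $Z$ and $p_j$, and non-increasing in $p_i$ and $\lambda_i$. If $b_j\ge0$, then $v_i(p+b;Z+b)\ge v_i(p;Z)$.
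\item For $z\ge0$ and $\eps\in(0,1]$,
\[
1-v(p-z\bfe_j)\le e^z(1-v(p)),\qquad v(p+\eps\bfe_i-\eps\bfe_j)\ge v(p)-\omega(\eps)(1+e^{-p_j}).
\]
In particular $v$ is continuous.
\item Let $\kappa_t:=\int_0^te^{-r_iu}(1+e^{-\Xi^j_u})\,\ud u$. For every stopping time $\rho$ we have $v(p)\ge\E[e^{-r_i\rho}v(\Xi_\rho)-\lambda_i\kappa_\rho]$. If $\Xi\notin Z$ before $\rho$, then
\[
v(p)\le\sup_\tau\E\big[\ind_{\{\tau\ge\rho\}}e^{-r_i\rho}v(\Xi_\rho)-\lambda_i\kappa_{\tau\wedge\rho}\big].
\]
\item If $\dist(p,Z)\le c_1m(p_j)$, then $v(p)\ge c_2m(p_j)$.
\item If $\delta\in(0,1]$, $B(p,\delta)\cap Z=\varnothing$ and $v\le c_2\delta^2(1+e^{-p_j})$ on $B(p,\delta)$, then $v(p)=0$.
\item If $\dist(p,Z)\ge C_0$, then $v(p)=0$.
\end{enumerate}
\end{lemma}

By the lemma, $R_i(Z):=\{p:v_i(p;Z)=0\}$ is an $i$-region disjoint from $Z$, and $R_i$ reverses inclusion. Our candidates are the solutions of the system
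\begin{equation}\label{eq:system}
Z_1=R_1(Z_2),\qquad Z_2=R_2(Z_1),\qquad Z_1\supset K_1,\quad Z_2\supset K_2 .
\end{equation}
The inclusions exclude the trivial pairs $(\R^2,\varnothing)$ and $(\varnothing,\R^2)$.

We now fix the constant $c$ in $K_i$. Let $O_j$ be the complement of the union of the open balls with centres $p\in K_i$ and radii $\delta(p):=c_1m(p_i)/3$. It is a $j$-region, because $K_i$ is an $i$-region and $\delta(p)$ is non-decreasing in $p_i$. Points outside $O_j$ satisfy $e^{p_j}\le e^3c\,m(p_i)^2$. We may therefore choose $c<\min\{e^{-3},c_2c_1^2/36\}$ so small that
\begin{equation}\label{eq:O}
O_j\supset K_j\cup\{p_j\ge0\}\cup\big\{e^{p_j}\ge y_0\wedge(\lambda_ie^{p_i}/2\lambda_j)\big\}.
\end{equation}
Here $y_0>0$ is the constant of Lemma \ref{lem:end}, whose proof does not use the present section.

\begin{proposition}\label{prop:tarski}
The system \eqref{eq:system} has solutions $(\underline Z_1,\overline Z_2)$ and $(\overline Z_1,\underline Z_2)$ such that $\underline Z_i\subset Z_i\subset\overline Z_i$ for every solution $(Z_1,Z_2)$. Let $Z$ be a $j$-region with $K_j\subset Z\subset O_j$. Then $K_j\subset R_jR_i(Z)\subset O_j$, and if $Z\subset R_jR_i(Z)$ then $Z\subset\overline Z_j$.
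\end{proposition}

\begin{proof}
If $p\in K_i$ and $|p'-p|<\delta(p)$, then $\dist(p',K_i)\le c_1m(p'_i)$. Hence $R_j(K_i)\subset O_j$ by Lemma \ref{lem:v}(d). For $p\in K_i$ the ball $B(p,\delta(p)/2)$ misses $O_j$, and $1\le c_2(\delta(p)/2)^2e^{-p_j}$. Hence $K_i\subset R_i(O_j)$ by Lemma \ref{lem:v}(e).

It follows that $K_j\subset Z\subset O_j$ implies $K_i\subset R_i(Z)\subset O_i$. The $j$-regions between $K_j$ and $O_j$ are closed under intersections, so they form a complete lattice, on which $R_jR_i$ is monotone. By Tarski's theorem \cite{T}, a monotone self-map of a complete lattice has a greatest fixed point, which dominates every element lying below its image. Call this fixed point $\overline Z_j$ and put $\underline Z_i:=R_i(\overline Z_j)$. Every solution of \eqref{eq:system} has $Z_j\subset R_j(K_i)\subset O_j$, so $Z_j\subset\overline Z_j$ and $Z_i\supset\underline Z_i$.
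\end{proof}

For a solution of \eqref{eq:system}, the point of $\partial Z_1$ with coordinate sum $\ell$ is at distance at least $(\psi_1(\ell)-\psi_2(\ell))/4$ from $Z_2$. It is a limit of points where $v_1(\cdot;Z_2)>0$, so Lemma \ref{lem:v}(f) gives
\begin{equation}\label{eq:width}
0<\psi_1-\psi_2\le4C_0 .
\end{equation}

\section{Solution of the system for large odds}\label{sec:large}

Let $v^\circ_i$ be defined as in \eqref{eq:v} without the term $e^{-\Xi^j_t}$. It is invariant under simultaneous translations of $p$ and $Z$, and
\begin{equation}\label{eq:vo}
v^\circ_i(p;Z)-e^{-p_j}/g_i\le v_i(p;Z)\le v^\circ_i(p;Z).
\end{equation}
Fix $q\in[-1,1]$. Let $\zeta_i(p):=a_ip_i-a_jp_j$, and let $\Pi_j$ be the $j$-region $\{\zeta_i\le0\}$. Note that $\zeta_1(p)=-\zeta_2(p)=\frac12(p_1-p_2-q\ell)$, that $\zeta_1(\bfn)=1$ and that $|\zeta_i(p)|\le|p|$.

\begin{lemma}\label{lem:half}
If $\zeta_i(p)\ge0$, then $v^\circ_i(p;\Pi_j)=h_i\big((w_i-\zeta_i(p))^+\big)/g_i$.
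\end{lemma}

\begin{proof}
Under $\P$ the process $\zeta_i(\Xi)$ is a Brownian motion with variance rate $\Sigma$ and drift $\nu_i/2$. The function $f(z):=h_i((w_i-z)^+)/g_i$ is non-negative, $C^1$ and piecewise $C^2$. By \eqref{eq:h} it satisfies $\frac12\Sigma f''+\frac12\nu_if'-r_if=\lambda_i\ind_{\{z<w_i\}}$, and $f(0)-a_jf'(0)=1$.

If $a_j>0$, a decrease $\ud A$ of $\log s$ raises $\zeta_i$ by $a_j\,\ud A$. So the reflection terms cancel in It\^o's formula for
\[
e^{-r_it}s_tf\big(\zeta_i(\Xi^{\Pi_j}_t)\big)+\int_{[0,t]}e^{-r_iu}(-\ud s_u)-\lambda_i\int_0^te^{-r_iu}s_u\,\ud u .
\]
If $a_j=0$, then $s$ jumps to $0$ when $\Pi_j$ is hit, and this process does not jump because $f(0)=1$. In both cases it is a bounded supermartingale, and a martingale until $\zeta_i\ge w_i$. The claim follows by optional sampling.
\end{proof}

Thus, for large odds, $\Phi:=R_2R_1$ should move a straight boundary by $w_1-w_2$. The next lemma is a local version of this statement.

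\begin{lemma}\label{lem:local}
There are $M,\delta>0$, depending on $q$, such that the following hold for all $2$-regions $Z$ and all $p$.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma(q)>g_1$, $p_1\ge M$ and $Z\cap B(p,M)\subset p+\Pi_2$, then $\Phi(Z)\cap B(p,\delta)=\varnothing$.
\item If $\Gamma(q)<g_1$, $p_2\ge M$ and $Z\supset(p+\Pi_2)\cap B(p,M)$, then $p\in\Phi(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y,Y'$ be $j$-regions with $Y\cap B(p,M)\subset Y'$. On $B(p,M/2)$ we have $d_Y\wedge(M/2)\le d_{Y'}$. Hence the processes \eqref{eq:s} satisfy $s^{Y'}\le s^Y+e^{-M/2}$ until $\Xi$ leaves $B(p,M/2)$. Because of discounting, for fixed $N$ it follows that
\begin{equation}\label{eq:loc}
v^\circ_i(\cdot;Y)\le v^\circ_i(\cdot;Y')+o(1)\quad\text{on }B(p,N+1),\text{ as }M\to\infty,
\end{equation}
uniformly in $p,Y,Y'$. Given $N$ and $\eps\in(0,1\wedge w_1\wedge w_2)$, we deduce for large $M$ and $p'\in B(p,N)$:
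\begin{enumerate}
\item[($\alpha$)] If $Y\cap B(p,M)\subset p+\Pi_j$ and $\zeta_i(p'-p)\ge w_i+\eps$, then $p'\in R_i(Y)$.
\item[($\beta$)] If $Y\supset(p+\Pi_j)\cap B(p,M)$, $p_j\ge M$ and $\zeta_i(p'-p)\le w_i-\eps$, then $p'\notin R_i(Y)$.
\end{enumerate}
In ($\alpha$), the ball $B(p',\eps)$ misses $Y$, and $v_i(\cdot;Y)=o(1)$ on it by \eqref{eq:vo}, \eqref{eq:loc} and Lemma \ref{lem:half}. So Lemma \ref{lem:v}(e) applies. In ($\beta$), the same three facts and monotonicity give $v_i(p';Y)\ge h_i(\eps)/g_i-o(1)>0$.

Now take $\eps$ as above with $3\eps\le|w_1-w_2|$. In case (i), $w_1<w_2$. By ($\alpha$), the set $R_1(Z)$ contains the half-plane $p+(w_1+\eps)\bfn+\Pi_1$ within a ball about $p$, whose radius is as large as we wish if $M$ is large. Then ($\beta$) for Player 2 gives (i) with $\delta=\eps$. In case (ii), $w_1>w_2$. By ($\beta$), within such a ball $R_1(Z)$ is contained in $p+(w_1-\eps)\bfn+\Pi_1$. Then ($\alpha$) for Player 2 gives $p\in\Phi(Z)$.
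\end{proof}

\begin{proposition}\label{prop:slope}
Let $(Z_1,Z_2)$ solve \eqref{eq:system}. Let $\overline q$ and $\underline q$ be the upper and lower limits of $\psi_2(\ell)/\ell$ as $\ell\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item Either $\Gamma(\overline q)\le g_1$, or $\psi_2(\ell)+\ell$ is bounded above. Either $\Gamma(\underline q)\ge g_1$, or $\psi_2(\ell)-\ell$ is bounded below. In particular $q^-\le\underline q\le\overline q\le q^+$.
\item If $\Gamma(q)<g_1$ and $Z_2=\overline Z_2$, then $\underline q\ge q$. If $\Gamma(q)>g_1$ and $Z_1=\overline Z_1$, then $\overline q\le q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Exchanging the players replaces $q$ by $-q$ and swaps $w_1$ with $w_2$. In view of \eqref{eq:width}, it is enough to prove the first assertion of each part.

(i) Suppose $\Gamma(\overline q)>g_1$, and take $M,\delta$ from Lemma \ref{lem:local} with $q=\overline q$. Put
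\[
\eta:=\frac{\delta}{M+\delta},\qquad q_0:=(\overline q-\eta)\vee(-1),\qquad\phi_k(\ell):=q_0\ell+(\overline q+\eta-q_0)(\ell-k)^+ .
\]
The function $\psi_2-\phi_k$ tends to $-\infty$, so it attains its maximum over $[0,\infty)$ at some $\ell_k$. Let $p\in\partial Z_2$ have coordinate sum $\ell_k$.

Suppose that $\ell_k\ge2(M+\delta)$ and $p_1\ge M$. The slopes of $\phi_k$ are within $\eta$ of $\overline q$, so every $p'\in Z_2\cap B(p,M+\delta)$ satisfies $\zeta_1(p'-p)\le\eta(M+\delta)=\delta$. Lemma \ref{lem:local}(i) at the point $p+\delta\bfn$ gives $p\notin\Phi(Z_2)=Z_2$, a contradiction.

Hence either $\ell_k\le2(M+\delta)$ or $\psi_2(\ell_k)+\ell_k=2p_1\le2M$. In both cases
\[
\psi_2(\ell_k)-\phi_k(\ell_k)\le\psi_2(\ell_k)+\ell_k\le C,
\]
with $C$ independent of $k$. Letting $k\to\infty$ gives $\psi_2(\ell)\le q_0\ell+C$ for $\ell\ge0$. This forces $\overline q=q_0=-1$, and proves the assertion.

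(ii) We may assume $q>-1$, so that $a_2>0$. For large $N$ let
\[
Z:=K_2\cup\{p_2\ge0,\ \zeta_1(p)\le-N\}.
\]
Then $K_2\subset Z\subset O_2$ by \eqref{eq:O}, and so $K_2\subset\Phi(Z)$. A point $p\in Z\setminus K_2$ has $p_1>\log c$, hence $a_2p_2\ge N+a_1\log c$. If $N$ is large this gives $p_2\ge M$, and Lemma \ref{lem:local}(ii) yields $p\in\Phi(Z)$. By Proposition \ref{prop:tarski} we get $Z\subset\overline Z_2$. Therefore $\psi_2(\ell)\ge q\ell-2N$ for $\ell\ge0$.
\end{proof}

\section{The equilibria of the game}\label{sec:eq}

\subsection{Verification of the candidates}
In \eqref{eq:v} we ignored the effect on beliefs of the concessions expected from Player $i$ herself. A smooth fit property shows that this is harmless.

\begin{proposition}\label{prop:verif}
If $(Z_1,Z_2)$ solves \eqref{eq:system}, then its reflecting profile is an equilibrium for every prior, and $V^i_0=x_jv_i(\xi_{0-};Z_j)$.
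\end{proposition}

\begin{proof}
Fix $i$ and work under $\P^i$. Let $y(p):=e^{p_j}v_i(p;Z_j)$ and $\Lambda_t:=G^i_t+e^{-r_it}y(\xi_t)$ for $t<T$, with $\Lambda_{0-}=y(\xi_{0-})$. We claim that $\Lambda$ is a local martingale in every phase.

In a $j$-phase, $\xi$ is the process reflected at $Z_j$. By the strong Markov property and the continuity of $y$, the increments of $\Lambda$ are those of the Snell envelope of problem \eqref{eq:v}, written under $\P^i$. The phase ends on entering $\{y=0\}=Z_i$, which is the optimal time for that problem. This proves the claim for $j$-phases, including any initial jump.

For $i$-phases we need regularity of $y$ on $D:=\R^2\setminus Z_j$. Let $\cL$ be the generator of $\Xi$ under $\P^i$, which is elliptic with constant coefficients, and let $f(p):=\lambda_i(1+e^{p_j})$. If $\rho$ is the exit time of $\Xi$ from a ball $B(p,\delta)\subset D$, then
\[
0\le\E^i\big[e^{-r_i(t\wedge\rho)}y(\Xi_{t\wedge\rho})\big]-y(p)\le\E^i\int_0^{t\wedge\rho}e^{-r_iu}f(\Xi_u)\,\ud u .
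\]
The right inequality is the supermartingale property of the envelope, and it is an equality if the ball misses $Z_i$. The left one follows from the martingale property up to the hitting time of $Z_i$, since $f,y\ge0$ and $y=0$ on $Z_i$.

By translation invariance these relations pass to mollifications $y_\eps,f_\eps$. Letting $t\downarrow0$ gives $0\le(\cL-r_i)y_\eps\le f_\eps$ on compact subsets of $D$ for small $\eps$, with equality on the right away from $Z_i$. So $(\cL-r_i)y$ is locally bounded on $D$ as a distribution, and interior elliptic regularity gives $y\in C^1(D)$. As $y$ is minimal on $Z_i$, we have $\nabla y=0$ there.

In an $i$-phase, $S^j$ is constant and $\xi$ is reflected at $Z_i$. Apply It\^o's formula to $e^{-r_it}y_\eps(\xi_t)$, localised to compact subsets of $D$, and let $\eps\downarrow0$. The reflection and its jumps take place within $Z_i$, where $\nabla y_\eps\to0$ locally uniformly. The process spends zero time in $Z_i$, so the $\ud t$ term converges to $\int e^{-r_it}f(\xi_t)\,\ud t$. This cancels the decrease of $G^i$ and proves the claim.

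Since $0\le y(\xi_t)\le x_jL^j_t$, the process $\Lambda$ has an integrable supremum. It converges to $G^i_T$ as $t\uparrow T$, whether or not $T$ is finite. So $\Lambda_{\cdot\wedge T}$ is a uniformly integrable martingale. It dominates $G^i$, which decreases after $T$. Thus the expectation in \eqref{eq:J} is at most $y(\xi_{0-})$ for every $\tau$. If $\tau=\tau^i(u)$ is finite, then $\xi_\tau\in Z_i$ and $S^j$ does not jump at $\tau$. So each $\tau^i(u)$ attains this bound.
\end{proof}

\subsection{Bounds on an arbitrary equilibrium}
In this subsection $(S^1,S^2)$ is any equilibrium, and $T_i:=\inf\{t:S^i_t=0\}$. The next lemma is a quantitative form of the fact, familiar from \cite{AG}, that both rational types finish conceding together.

\begin{lemma}\label{lem:end}
There are $y_0,C>0$, depending only on $(r_i,g_i,\sigma_i)_{i=1,2}$ and with $Cy_0^{1/8}\le1$, such that the following hold.
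\begin{enumerate}[label=(\roman*)]
\item For $\ud S^i$-a.e.\ $t$ we have $U^i_t=0$ and $S^j_t=S^j_{t-}$. For every $u\in(0,1)$, the process $V^i$ is a martingale up to $\tau^i(u)$.
\item For a stopping time $\rho$, on $\{\rho<\infty,\ U^j_\rho=0,\ X^j_\rho\le y_0\}$ we have
\[
\lambda_iX^i_\rho\le\lambda_jX^j_\rho\big(1+C(X^j_\rho)^{1/8}\big).
\]
\item $T_1=T_2=:T>0$, and $S^1_{T-}=S^2_{T-}=0$ on $\{T<\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $G^i_{\tau-}\le G^i_\tau$. Replacing $\tau$ by $\tau+\eps$ and using right-continuity shows that the supremum of the expectation in \eqref{eq:J} is $V^i_0$. Hence, for a.e.\ $u$, the time $\tau^i(u)$ is optimal for $G^i$, and $G^i$ does not jump at that time. This gives (i).

(ii) We may assume $\rho<T_i$. Write $z:=X^j_\rho$ and $\Delta:=T_i-\rho$, and let all expectations be conditional on $\cF_\rho$. On $\{\tau^i(u)>\rho\}$, part (i) shows that the left side of \eqref{eq:parts} with $\tau=\tau^i(u)$ equals $e^{-r_i\rho}U^i_\rho\ge0$, for a.e.\ $u$. Letting $u\downarrow0$ gives
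\begin{equation}\label{eq:dur}
z\ge\lambda_i\,\E^i\int_0^\Delta e^{-r_it}\,\ud t>0\qquad\text{on }\{\rho<T_i\}.
\end{equation}
Suppose $z\le1$ and put $\eps:=z^{3/4}$. Then $\E^i[\Delta\wedge\eps]\le e^{r_i\eps}z/\lambda_i$, so $\P^i(\Delta>\eps)\le Cz^{1/4}$. On $\cF_{\rho+\eps}$ the conditional laws $\P^i,\P^j,\P$ differ by at most $C\sqrt\eps$ in total variation. Player $j$ can wait until $\rho+\Delta\wedge\eps$, so \eqref{eq:parts} gives
\begin{align*}
0=U^j_\rho&\ge X^i_\rho\big(1-\P(\Delta>\eps)-(\lambda_j+r_j)\eps\big)-\lambda_j\E^j[\Delta\wedge\eps]\\
&\ge X^i_\rho\big(1-Cz^{1/4}\big)-\lambda_j\big(e^{r_i\eps}z/\lambda_i+Cz^{9/8}\big).
\end{align*}
This proves (ii) for small $y_0$.

(iii) Inequality \eqref{eq:dur} holds for every stopping time. Taking $\rho=T_j$ shows that $T_j<T_i$ is impossible. So $T_1=T_2$, and $T>0$ because there are no simultaneous jumps. Suppose that $S^i$ jumps at $T<\infty$. Then $S^j$ decreases continuously to $0$ at $T$, while $X^i$ stays away from $0$ before $T$. This contradicts (ii) at $\rho=\tau^j(u)$ for small $u$.
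\end{proof}

\begin{definition}
A $j$-region $Z$ is an \emph{outer bound} for Player $j$ if, almost surely, $\xi_t\in Z$ for $\ud S^j$-a.e.\ $t$. It is an \emph{inner bound} if, almost surely, $\xi_t\notin\Int Z$ for all $t\in[0,T)$.
\end{definition}

\begin{lemma}\label{lem:comp}
If $Z$ is an inner bound for Player $j$, then $R_i(Z)$ is an outer bound for Player $i$. If $Z$ is an outer bound for Player $j$, then $R_i(Z)$ is an inner bound for Player $i$.
\end{lemma}

\begin{proof}
Let $\rho$ be a stopping time and work on $\{\rho<T\}$. Start $\Xi$ and $s$ from $\xi_\rho$, using the increments of $W$ after $\rho$. Put $A_t:=\log(S^j_\rho/S^j_{\rho+t})$. We first prove two claims.
\begin{enumerate}
\item[(A)] If $Z$ is an inner bound, then $e^{-A_t}\le s_t$ for all $t$.
\item[(B)] If $Z$ is an outer bound and $S^i$ does not decrease from the start until just before $\rho+t$, then $e^{-A_t}\ge s_t$.
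\end{enumerate}
The same proofs apply if we start from the values $\xi_{\rho-},S^1_{\rho-},S^2_{\rho-}$ before any jump.

For (B), at $\ud A$-a.e.\ $u\le t$ we have $\Xi_u-A_u\bfe_j=\xi_{\rho+u}\in Z$. For $u=t$ this uses the absence of simultaneous jumps. So $A_u\le d_Z(\Xi_u)$ at such times, and (B) follows.

For (A) we may assume $\rho+t<T$. Concessions by Player $i$ only lower $\xi^i$, so $\Xi_u-A_u\bfe_j\notin\Int Z$ whenever $\rho+u<T$. Suppose that $d_Z(\Xi_u)>A_t$ for some $u\le t$. By right-continuity, $d_Z(\Xi_u)>A_{t'}$ for some $t'>t$. If $\Xi^i_{u'}<\Xi^i_u$ for times $u'$ arbitrarily close to $u$, then $\Xi_{u'}-A_{u'}\bfe_j\in\Int Z$ for one of them, a contradiction. Otherwise $u>0$, and $\Xi^i$ has a local minimum at $u$. Almost surely no local minimum value is among the countably many discontinuities of the monotone function $p_i\mapsto\inf\{p_j:p\in Z\}$. So $\Xi_u-A_u\bfe_j\in\Int Z$, again a contradiction.

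By \eqref{eq:parts}, the ratio $U^i_\rho/X^j_\rho$ is given by \eqref{eq:v}, conditionally on $\cF_\rho$, with $e^{-A}$ in place of $s$. If $Z$ is an inner bound, (A) gives $U^i_\rho\ge X^j_\rho v_i(\xi_\rho;Z)$. Taking $\rho=\tau^i(u)$ and using Lemma \ref{lem:end}(i) proves the first assertion.

Now let $Z$ be an outer bound. The first zero of $U^i$ after $\rho$ is optimal, and $S^i$ does not decrease before it. So (B) gives $U^i_\rho\le X^j_\rho v_i(\xi_\rho;Z)$. Suppose that $\xi$ visits $\Int R_i(Z)$ with positive probability. By right-continuity there are deterministic $t$ and $u$ such that, with positive probability, $\xi_t\in\Int R_i(Z)$ and $t<\tau^i(u)$. On that event let $\eta>t$ be the minimum of $\tau^i(u)$ and the next exit time from $\Int R_i(Z)$.

On $[t,\eta)$ we have $U^i=0$. Also $S^j$ is constant there, because $R_i(Z)\cap Z=\varnothing$. Thus $V^i=G^i$ is strictly decreasing on $[t,\eta)$. But up to $\tau^i(u)$ the process $V^i$ is a martingale in a Brownian filtration, hence continuous, and so it cannot be strictly monotone on this interval.
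\end{proof}

\begin{proposition}\label{prop:bounds}
In every equilibrium, $\overline Z_i$ is an outer bound and $\underline Z_i$ is an inner bound for Player $i$. If $\underline Z_2=\overline Z_2$, then the equilibrium is unique.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:end} and \eqref{eq:O}, the region $O_j$ is an outer bound. Let $Z$ be the intersection of all outer bounds for Player $j$ that contain $K_j$. By the Lindel\"of property it is a countable intersection, hence itself an outer bound. By Lemma \ref{lem:comp}, so is $R_jR_i(Z)\supset K_j$. Thus $Z\subset R_jR_i(Z)$, and Proposition \ref{prop:tarski} gives $Z\subset\overline Z_j$. Then $\underline Z_i=R_i(\overline Z_j)$ is an inner bound by Lemma \ref{lem:comp}.

If $\underline Z_2=\overline Z_2$, then \eqref{eq:system} has a single solution $(Z_1,Z_2)$, and each $Z_i$ is both an inner and an outer bound. Suppose that the equilibrium agrees with the reflecting profile before the start $\rho$ of a $j$-phase. Let $\eta:=\inf\{t\ge\rho:S^i_t<S^i_{\rho-}\}$. By (A) and (B), started from $\rho-$, the process $S^j$ is given by \eqref{eq:s} on $[\rho,\eta]$. If $\eta<\infty$, then $\xi_\eta\in Z_i$ by right-continuity. The state before any jump of $S^i$ at $\eta$ then also lies in $Z_i$, so $\eta$ does not precede the end of the phase. By induction the two profiles agree in all phases, and hence at all times.
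\end{proof}

\subsection{Uniqueness and multiplicity}

\begin{lemma}\label{lem:origin}
For every solution of \eqref{eq:system}, both $\psi_1(\ell)$ and $\psi_2(\ell)$ converge to $\log(\lambda_2/\lambda_1)$ as $\ell\to-\infty$.
\end{lemma}

\begin{proof}
Start the reflecting equilibrium at $p\in Z_j$ with $e^{p_j}\le y_0$. Then $U^j_0=0$, $X^i_0=e^{p_i}$ and $X^j_0\le e^{p_j}$. Lemma \ref{lem:end}(ii) gives $\lambda_ie^{p_i}\le\lambda_je^{p_j}(1+Ce^{p_j/8})$. The two boundaries avoid the interiors of $K_1$ and $K_2$, so along them both coordinates tend to $-\infty$ with $\ell$. Hence
\[
\limsup_{\ell\to-\infty}\psi_2(\ell)\le\log(\lambda_2/\lambda_1)\le\liminf_{\ell\to-\infty}\psi_1(\ell).
\]
By Lemma \ref{lem:v}(e), a point outside $Z_1$ with $e^{p_2}\le c_2\delta^2$ is within $\delta$ of $Z_2$. As in \eqref{eq:width}, it follows that $\psi_1-\psi_2\to0$.
\end{proof}

We now vary $g_1$ and keep all other parameters fixed.

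\begin{proposition}\label{prop:order}
Let $g<g'$ with $(g,g')\not\subset I$. If $(Z_1,Z_2)$ solves \eqref{eq:system} for $g_1=g$ and $(Z_1',Z_2')$ solves it for $g_1=g'$, then $Z_2\subset Z_2'$.
\end{proposition}

\begin{proof}
Primes refer to the second solution. Let $k:=\frac12\sup(\psi_2-\psi_2')$, the least number with $Z_2\subset Z_2'+k\bfn$.

\textbf{Part 1: $k$ is finite.} By Lemma \ref{lem:origin}, $\psi_2-\psi_2'\to\log(g/g')<0$ as $\ell\to-\infty$. For $\ell\to\infty$ we use Proposition \ref{prop:slope}(i). If $\psi_2(\ell)+\ell$ is bounded above, or $\psi_2'(\ell)-\ell$ is bounded below, then the Lipschitz property bounds $\psi_2-\psi_2'$ from above on $[0,\infty)$. Otherwise
\[
\Gamma(\overline q)\le g<g'\le\Gamma(\underline q').
\]
The inequality $\underline q'<\overline q$ would then give $(g,g')\subset I$. So $\overline q<\underline q'$, and $\psi_2-\psi_2'\to-\infty$.

\textbf{Part 2: $k\le0$.} Suppose $k>0$. Let $v:=v_1(\cdot;Z_2)$ with stake $g$, and $v':=v_1(\cdot;Z_2')$ with stake $g'$. Lemma \ref{lem:v}(a) gives $v(p)\le v'(p-k\bfn)$. We claim that for some $\eps\in(0,k)$, with $b:=(k-\eps)\bfn$,
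\begin{equation}\label{eq:touch}
g\,v(p)\le g'v'(p-b)\qquad\text{for all }p\in\partial Z_2 .
\end{equation}

First let $\ell\to-\infty$ along $\partial Z_2$. By Lemma \ref{lem:origin}, for each $z>0$ we eventually have $p-z\bfe_2\in Z_1$. So $v(p)\to0$ by Lemma \ref{lem:v}(b). On the other hand
\[
v'(p-b)\ge v'(p)\ge1-e^{-d_{Z_2'}(p)}\to1-g/g'>0 .
\]
Hence \eqref{eq:touch} holds for $\ell\le\ell_0$, where $\ell_0$ does not depend on $\eps$. For $\ell\ge\ell_0$ the coordinate $p_2$ is bounded below, so $v(p)$ is bounded away from $0$ by Lemma \ref{lem:v}(d). By Lemma \ref{lem:v}(b), $v'(p-b)\ge v(p)-C\omega(\eps)$ there. Since $g'>g$, this proves \eqref{eq:touch} for small $\eps$.

Now let $p\notin Z_2$, and let $\rho$ be the hitting time of $Z_2$ by $\Xi$. In both games $g_1\lambda_1=r_1$, and replacing $\Xi$ by $\Xi-b$ decreases $\kappa$. The two inequalities of Lemma \ref{lem:v}(c), together with \eqref{eq:touch}, give
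\[
g\,v(p)\le\sup_\tau\E\big[e^{-r_1(\tau\wedge\rho)}g'v'(\Xi_{\tau\wedge\rho}-b)-r_1\kappa_{\tau\wedge\rho}\big]\le g'v'(p-b).
\]
The set $Z_1'+b$ does not meet $Z_2$. Otherwise, moving in the direction $\bfn$, it would meet $\partial Z_2$, contrary to \eqref{eq:touch} and Lemma \ref{lem:v}(d). The last display therefore gives $Z_1'+b\subset Z_1$. Since $b_1\ge0$, Lemma \ref{lem:v}(a) for Player 2 yields
\[
Z_2=R_2(Z_1)\subset R_2(Z_1'+b)\subset Z_2'+b .
\]
This contradicts the minimality of $k$.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $r_1,r_2,\sigma_1,\sigma_2,g_2>0$, and let $\Gamma$ and $I$ be as in \eqref{eq:Gamma}.
\begin{enumerate}[label=(\roman*)]
\item For every $g_1>0$ and every prior, the reflecting profiles of $(\underline Z_1,\overline Z_2)$ and $(\overline Z_1,\underline Z_2)$ are equilibria. In every equilibrium, Player $i$ concedes only in $\overline Z_i$, and $\xi_t\notin\Int\underline Z_i$ for $t\in[0,T)$.
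\item There is an at most countable set $E$ such that, for $g_1\notin I\cup E$, the game has exactly one equilibrium for every prior.
\item Take priors with direction $q$, and any equilibria of the corresponding games. If $q>q^+$ then $S^1_0\to0$, and if $q<q^-$ then $S^2_0\to0$.
\item Let $g_1\in I$, with $\Gamma(q')>g_1>\Gamma(q'')$ and $q'<q''$. Along priors with direction $q\in(q',q'')$ we have $S^2_0\to0$ in the first equilibrium of (i), and $S^1_0\to0$ in the second. In particular these equilibria are eventually distinct.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Propositions \ref{prop:verif} and \ref{prop:bounds}.

For (ii), remove from $(0,\infty)\setminus I$ the countably many endpoints of the components of $I$. Any two remaining values $g<g'$ satisfy $(g,g')\not\subset I$. Let $\underline\psi^g\le\overline\psi^g$ be the boundary functions of $\underline Z_2$ and $\overline Z_2$ for the stake $g$. Proposition \ref{prop:order} gives $\overline\psi^g\le\underline\psi^{g'}$. So, for each rational $\ell$, the open intervals $(\underline\psi^g(\ell),\overline\psi^g(\ell))$ are pairwise disjoint, and at most countably many are non-empty. Outside a countable set we thus have $\underline Z_2=\overline Z_2$, and Proposition \ref{prop:bounds} applies.

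For (iii), let $q>q^+$ and $N>0$. By Proposition \ref{prop:slope}(i) and \eqref{eq:width}, eventually $\xi_{0-}-N\bfe_1\in\Int\underline Z_1$. If $S^1_0\ge e^{-N}$, then also $\xi_0\in\Int\underline Z_1$, contrary to (i). So $S^1_0\to0$. The case $q<q^-$ is symmetric.

For (iv), $\overline Z_2$ is by construction an inner bound in the first equilibrium, and $\overline Z_1$ is one in the second. The argument for (iii) applies, now with Proposition \ref{prop:slope}(ii). The equilibria differ because $S^1$ and $S^2$ never jump together.
\end{proof}

\begin{remark}
When $S^i_0\to0$, the payoffs converge to $1$ for Player $i$ and $1+g_j$ for Player $j$. Part (iii) has no exceptional set. So whenever $q^-=q^+$, the limiting winner is the same in all equilibria, for every direction but one.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Slow news}
Let $\sigma_i^2=\eps\bar\sigma_i^2$, and write $\Sigma=\eps\bar\Sigma$ and $\nu_i=\eps\bar\nu_i$. The function $k_i(z):=h_i(\eps z)/\eps$ solves $\bar\Sigma k_i''-\eps\bar\nu_ik_i'=2r_i(1+\eps k_i)$. So $H_i(\eps z;q)=\eps k_i(z)+a_jk_i'(z)$ is smooth in $(z,q,\eps)$ up to $\eps=0$, where it equals $2r_ia_jz/\bar\Sigma$. By the implicit function theorem, for every $q_1<1$,
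\[
\Gamma(q)\to\Gamma_0(q):=\frac{r_1}{\lambda_2}\,\frac{1+q}{1-q}\qquad\text{in }C^1([-1,q_1])\text{ as }\eps\downarrow0 .
\]
Given $g^*>0$, choose $q_1\in(0,1)$ with $\Gamma_0(q_1)>g^*$. For the stake $g_1=g^*$ we have $H_2(w_1;q)\to g_2g^*/\Gamma_0(q)<g_2$, uniformly on $[q_1,1]$. Hence for small $\eps$ the function $\Gamma$ is strictly increasing on $[-1,q_1]$ and exceeds $g^*$ on $[q_1,1]$.

It follows that $I\cap(0,g^*]=\varnothing$, so the equilibrium is unique for all but countably many $g_1\le g^*$. For every $g_1\le g^*$ we have $q^-=q^+$, and this value tends to $(\lambda_2-\lambda_1)/(\lambda_2+\lambda_1)$ as $\eps\downarrow0$. In the limit, Player 1 loses along directions with $(\log x_1)/\lambda_2>(\log x_2)/\lambda_1$, which is the criterion of \cite{AG}.

\subsection{Fast news}
Take the endpoint $q=\pm1$ at which $a_i=1$ and $a_j=0$. Then \eqref{eq:h} gives
\[
H_i(z)=h_i(z)\ge\frac{2r_i}{\sigma_i^2}(e^z-1-z),\qquad H_j'=\frac{2r_j}{\sigma_i^2}(1+h_j)\le\frac{2r_j}{\sigma_i^2}(1+H_j).
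\]
The second inequality shows that $w_j\ge z_i:=\sigma_i^2\log(1+g_j)/(2r_j)$. By the first, $w_i<w_j$ provided
\[
e^{z_i}-1-z_i>\frac{\sigma_i^2}{2\lambda_i}.
\]
If this holds for $i=1,2$, then $\Gamma(-1)>g_1>\Gamma(1)$. That is the case whenever $\sigma_1$ and $\sigma_2$ are both large. By Theorem \ref{thm:main}(iv), either player can then win along every direction.

\subsection{Symmetric players}
Let $r_i=r$, $g_i=g$, $\sigma_i=\sigma$ and $\beta:=2\sqrt r/\sigma$. Then $H_2(z;q)=H_1(z;-q)$ and
\[
1+H_1(z;q)=e^{-qz}\Big(\cosh\beta z+\Big(\frac q\beta+\frac{\beta(1+q)}2\Big)\sinh\beta z\Big)+O(q^2).
\]
So $\Gamma(0)=g$ and $\Gamma'(0)=2\,\partial_qH_1(w_1(0);0)$. Let $u>0$ solve $\cosh u+\frac\beta2\sinh u=1+g$. Then $\Gamma'(0)<0$ exactly when
\[
(1+g)\,u>\big(1+\tfrac12\beta^2\big)\sinh u .
\]
Under this condition, two identical players with equal and small commitment probabilities have asymmetric equilibria, in which one of them concedes at once with probability close to one.

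\appendix
\section{Proof of Lemma \ref{lem:v}}\label{app}

We drop the index from $r_i$ and $\lambda_i$.

(a) Take $\tau=0$ for the lower bound. The other claims hold pathwise in the first line of \eqref{eq:v}.

(b) Moving the starting point to $p-z\bfe_j$ multiplies $e^{-\Xi^j}$ by $e^z$, and $s$ by at most $e^z$. This gives the first inequality, and hence $v(p-z\bfe_j)\ge v(p)-(e^z-1)$.

Next start from $p+\eps\bfe_i$. Let $\rho$ be the minimum of $\eps$ and the first time at which $\Xi^i=p_i$. Let $F$ be the event that $\rho<\eps$ and $\Xi^j_\rho\ge p_j-\eps^{1/3}$. Its probability depends only on $\eps$ and tends to $1$ as $\eps\downarrow0$. Off $F$, stop at $\rho$. On $F$, continue with a nearly optimal rule for the point $p-\eps^{1/3}\bfe_j$. Ignoring concessions before $\rho$ increases $s$ and so lowers the reward. Therefore
\[
v(p+\eps\bfe_i)\ge e^{-r\eps}\,\P(F)\,v(p-\eps^{1/3}\bfe_j)-\lambda\eps(1+e^{-p_j}).
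\]
The second inequality follows. Together with monotonicity it gives continuity.

(c) Replace $s$ by the larger process that equals $1$ before $\rho$ and is restarted from $\Xi_\rho$ at $\rho$. The strong Markov property gives the first inequality. If $\Xi\notin Z$ before $\rho$, this replacement changes nothing, and conditioning on $\cF_\rho$ gives the second.

(d) Let $\delta:=c_1m(p_j)\le1$. The region $Z$ contains all $p'$ with $p_i'\le p_i-\delta$ and $p_j'\ge p_j+\delta$. By Brownian scaling, the event $\{\Xi^i_{\delta^2}\le p_i-\delta,\ \Xi^j_{\delta^2}\ge p_j+2\delta\}$ has probability at least some $\pi_0>0$, uniformly in $\delta\le1$. On it $s_{\delta^2}\le e^{-\delta}$. The choice $\tau=\delta^2$ gives
\[
v(p)\ge\tfrac12\pi_0e^{-r}\delta-\lambda\delta^2(1+e^{-p_j})\ge\delta\big(\tfrac12\pi_0e^{-r}-2\lambda c_1\big).
\]
This proves (d) for small $c_1$ and $c_2$.

(e) This is a probabilistic form of the non-degeneracy estimate for the obstacle problem \cite{C}. Let $\rho$ be the minimum of $\delta^2$ and the first time at which $|\Xi-p|=\delta$. For any $\tau$,
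\[
\P(\tau\ge\rho)\le\delta^{-2}\,\E\big[|\Xi_{\tau\wedge\rho}-p|^2+\tau\wedge\rho\big]\le C\delta^{-2}\,\E[\tau\wedge\rho].
\]
Also $\kappa_{\tau\wedge\rho}\ge e^{-r-1}(1+e^{-p_j})(\tau\wedge\rho)$. If $Cc_2\le\lambda e^{-r-1}$, the second inequality of (c) gives $v(p)\le0$.

(f) If $\rho$ is the hitting time of $Z$, then $v\le\E[e^{-r\rho}]$. This is at most $c_2$ on $B(p,1)$ when $\dist(p,Z)$ is large enough, and (e) applies with $\delta=1$. \qed

\begin{thebibliography}{99}
\bibitem{AG} D.~Abreu and F.~Gul. Bargaining and reputation. \emph{Econometrica}, 68:85--117, 2000.
\bibitem{BFP} K.~Burdzy, D.~M.~Frankel and A.~Pauzner. Fast equilibrium selection by rational players living in a changing world. \emph{Econometrica}, 69:163--189, 2001.
\bibitem{C} L.~A.~Caffarelli. The obstacle problem revisited. \emph{J. Fourier Anal. Appl.}, 4:383--402, 1998.
\bibitem{CP} Y.~Cao and J.~Palczewski. Nonzero-sum stochastic exit games with singular belief dynamics. arXiv:2611.13841, 2026.
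\bibitem{DG} B.~Daley and B.~Green. Waiting for news in the market for lemons. \emph{Econometrica}, 80:1433--1504, 2012.
\bibitem{DE} T.~De Angelis and E.~Ekstr\"om. Playing with ghosts in a Dynkin game. \emph{Stochastic Process. Appl.}, 130:6133--6156, 2020.
\bibitem{DEG} T.~De Angelis, E.~Ekstr\"om and K.~Glover. Dynkin games with incomplete and asymmetric information. \emph{Math. Oper. Res.}, 47:560--586, 2022.
\bibitem{DHP} T.~De Angelis, D.~Hobson and J.~Palczewski. Perfect Bayesian equilibrium in a zero-sum stopping game with asymmetric foresight. arXiv:2611.37163, 2026.
\bibitem{EZ} M.~Ekmekci and H.~Zhang. Reputational bargaining with ultimatum opportunities. arXiv:2105.01581, 2021.
\bibitem{EK} N.~El Karoui. Les aspects probabilistes du contr\^ole stochastique. In \emph{Lecture Notes in Math.} 876, pages 73--238. Springer, 1981.
\bibitem{FW} J.~Fanning and A.~Wolitzky. Reputational bargaining. In \emph{Bargaining: Current Research and Future Directions}. Palgrave Macmillan, 2022.
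\bibitem{FP} D.~Frankel and A.~Pauzner. Resolving indeterminacy in dynamic settings: the role of shocks. \emph{Quart. J. Econ.}, 115:285--304, 2000.
\bibitem{GG} F.~Gensbittel and C.~Gr\"un. Zero-sum stopping games with asymmetric information. \emph{Math. Oper. Res.}, 44:277--302, 2019.
\bibitem{GP} F.~Gul and W.~Pesendorfer. The war of information. \emph{Rev. Econ. Stud.}, 79:707--734, 2012.
\bibitem{HWW} K.~Hendricks, A.~Weiss and C.~Wilson. The war of attrition in continuous time with complete information. \emph{Internat. Econom. Rev.}, 29:663--680, 1988.
\bibitem{KQ} M.~Kobylanski and M.-C.~Quenez. Optimal stopping time problem in a general framework. \emph{Electron. J. Probab.}, 17, no.~72, 2012.
\bibitem{KW} D.~M.~Kreps and R.~Wilson. Reputation and imperfect information. \emph{J. Econom. Theory}, 27:253--279, 1982.
\bibitem{KP} H.~D.~Kwon and J.~Palczewski. Exit game with private information. \emph{Math. Oper. Res.}, doi:10.1287/moor.2022.0285, 2024.
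\bibitem{MR} P.~Milgrom and J.~Roberts. Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica}, 58:1255--1277, 1990.
\bibitem{T} A.~Tarski. A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific J. Math.}, 5:285--309, 1955.
\end{thebibliography}

\end{document}
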